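# Abelian Cayley high-dimensional expanders from a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao recently constructed, for every $\lambda>0$, explicit two-dimensional Cayley complexes over $\mathbb F_2^n$ of degree polynomial in $n$ whose vertex links are two-sided $\lambda$-spectral expanders. The proof uses a tower of algebraic curves and the theory of determinantal ideals. We give a short, self-contained proof of the same theorem using only linear algebra and counting. We impose the identities that create triangles as relations in a commutative ring, and a Golod–Shafarevich-type estimate shows that the ring remains exponentially large.

## 1. Introduction

A *translation-invariant Cayley complex* over $\mathbb F_2^n$ is a pure simplicial complex on the vertex set $\mathbb F_2^n$ whose top faces, and their probability weights, are invariant under translation. Its one-skeleton is a Cayley graph $\operatorname{Cay}(\mathbb F_2^n,S)$, and $|S|$ is its *Cayley degree*. The complex is *simple* if faces have no multiplicity, and *unweighted* if all top faces have equal weight.

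As in [Mao26], a family is *explicit* if a deterministic algorithm, given the index of a member, outputs the following in time polynomial in $n$: the number $n$, the set $S$, and one top face from each translation orbit, together with its weight.

We prove the main theorem of [Mao26], stated there as Theorem 1.1.

**Theorem 1.** *For every fixed $\lambda>0$ there is an explicit infinite family of two-dimensional Cayley complexes over $\mathbb F_2^n$, with $n\to\infty$, such that:*

1. *each complex is simple, pure, unweighted and translation invariant;*
2. *its one-skeleton and its vertex links are connected;*
3. *the random walk on every vertex link has all nontrivial eigenvalues in $[-\lambda,\lambda]$;*
4. *the Cayley degree is $n^{O_\lambda(1)}$, and every edge lies in $O_\lambda(\log n)$ triangles.*

### Previous work

For arbitrarily small $\lambda$, Golowich [Gol23] obtained Cayley degree $2^{O(\sqrt n)}$. Dikstein, Liu and Wigderson [DLW25] obtained $2^{n^\varepsilon}$ for every $\varepsilon>0$, in every fixed dimension, and asked whether polynomial degree is possible. Mao's theorem answers this question in dimension two. To our knowledge, Mao's is the only previous proof.

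Mao reduces the theorem to finding $O(t)$ directions in $F^t$, for a fixed finite field $F$, with two properties:

- **(a)** every hyperplane contains only a small fraction of the directions;
- **(b)** the functions $F^t\to F$ that are affine on all lines in these directions form a space of dimension $2^{\Omega(t)}$.

The difficult step is to obtain both properties at once. Mao takes the directions from the rational points of a Garcia–Stichtenoth tower. The functions are maximal minors of multiplication matrices of Riemann–Roch spaces. Their independence comes from the theory of $1$-generic matrices, and explicitness comes from algorithms for computing in the tower.

### What is new

We show that **property (b) holds for every set of $O(t)$ directions** (Lemma 2 and the remark after it). Thus the greedy Gilbert–Varshamov construction for (a) suffices, and no curves or determinants are needed.

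The ring used to prove this also serves as the vertex set of the complex, and the Cayley generators form a subgroup of its unit group. This removes the intermediate relation matrices of [Mao26], along with the analysis of their kernels and minimum distance.

We keep Mao's link graph, its eigenvalue computation, and the insight that affineness along directions produces triangles. The inequality behind Lemma 2 is a standard fact about Hilbert series (see [Frö85]). We evaluate it at a small real number, in the manner of Golod and Shafarevich [GS64]. Everything we use is proved below.

The dependence on $\lambda$, which Theorem 1 leaves unspecified, is worse in our proof. Our exponent in the Cayley degree is $O(\lambda^{-1}\log^2(2/\lambda))$, while Mao's curves give $O(\log(2/\lambda))$.

Sections 2–4 contain the whole proof. The appendix, which is independent of them, verifies directly the second theorem of [Mao26], on weighted complexes of higher dimension.

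## 2. The ring

Let $F$ be a field, and let
$$R=F[y_1,\dots,y_t]/(y_1^2,\dots,y_t^2).$$
This ring is graded by degree, and the squarefree monomials form a basis. For $x\in F^t$ put
$$E(x)=\prod_{i=1}^t(1+x_iy_i)=1+E_1(x)+\dots+E_t(x),$$
where $E_j(x)$ is the part of degree $j$. Then $E_1(x)=\sum_i x_iy_i$, and $E_j(\alpha x)=\alpha^jE_j(x)$ for $\alpha\in F$. Since $y_i^2=0$,
$$E(x+x')=E(x)E(x').\tag{1}$$

Given a finite set $D\subseteq F^t$, define the graded ring
$$A=R\big/\big(E_j(a):a\in D,\ 2\le j\le t\big).$$
We use the same symbols for elements of $R$ and their images in $A$. All the relations are homogeneous of degree at least two, so $A$ agrees with $R$ in degrees $0$ and $1$. By construction,
$$E(b)=1+E_1(b)\quad\text{in $A$, whenever $b$ is a scalar multiple of an element of $D$.}\tag{2}$$

**Lemma 2.** *If $|D|\le Kt$ for an integer $K\ge1$, then $\dim_FA\ge 2^{t/(16K)}$.*

*Proof.* For a finite-dimensional commutative graded $F$-algebra $Q=\bigoplus_{i\ge0}Q_i$, write $H_Q(z)=\sum_i(\dim Q_i)z^i$. If $f\in Q_j$, then the degree-$i$ part of the ideal $fQ$ is $fQ_{i-j}$, which has dimension at most $\dim Q_{i-j}$. Hence
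$$H_{Q/fQ}(z)\ge(1-z^j)H_Q(z)\qquad\text{for }0<z<1.$$
Start from $H_R(z)=(1+z)^t$ and impose the relations one at a time. There are at most $Kt$ of them in each degree $j\ge2$, so
$$\dim_FA\ \ge\ H_A(z)\ \ge\ \Big[(1+z)\prod_{j=2}^t(1-z^j)^K\Big]^t.$$
Take $z=1/(4K)$. Then
$$\prod_{j=2}^t(1-z^j)^K\ge1-K\sum_{j\ge2}z^j\ge1-2Kz^2=1-\frac z2.$$
So the bracket is at least $(1+z)(1-z/2)\ge1+z/4=1+\frac1{16K}\ge2^{1/(16K)}$. ∎

*Remark (not needed below).* By (1) and (2), each linear functional $\varphi$ on $A$ gives a function $x\mapsto\varphi(E(x))$ that is affine on all lines with direction in $D$. The elements $E(x)$ span $A$, so distinct functionals give distinct functions. This proves (b) for every set of $O(t)$ directions.

## 3. The directions

We may assume $\lambda<1$. From now on, let $q=2^h$ be the least power of two with $q\ge8/\lambda$, so that $q\ge16$. Put
$$F=\mathbb F_q,\qquad K=qh/8.$$
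The next lemma is the Gilbert–Varshamov argument [Gil52, Var57].

**Lemma 3.** *Let $k\ge1$ and $\nu=q^k$. In deterministic time $q^{O(\nu)}$ one can find an integer $t$ with $t\le\nu\le Kt$, and a set $D\subseteq F^t$ of $\nu$ pairwise non-proportional nonzero vectors, such that every nonzero linear functional on $F^t$ vanishes on less than an $8/q$ fraction of $D$.*

*Proof.* Put $m=8\nu/q$, an integer smaller than $\nu$. Call a linear space of functions $F^k\to F$ *good* if each nonzero member has fewer than $m$ zeros. The affine functions form a good space, since a nonzero affine function has at most $\nu/q$ zeros. Enlarge this space one dimension at a time, by exhaustive search, to a maximal good space $C$. This takes time $q^{O(\nu)}$. Let $t=\dim C\le\nu$.

Every function $w:F^k\to F$ agrees with some member of $C$ in at least $m$ points, since otherwise $C+Fw$ would be a larger good space. A uniformly random $w$ agrees with a given function in at least $m$ points with probability at most
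$$\binom\nu m q^{-m}\le\Big(\frac{e\nu}{mq}\Big)^m=\Big(\frac e8\Big)^m\le2^{-m}.$$
By the union bound, $2^{ht}=|C|\ge2^m$. This says that $\nu\le Kt$.

Choose a basis $f_1,\dots,f_t$ of $C$ that begins with the constant $1$ and the $k$ coordinate functions. Set
$$D=\{(f_1(v),\dots,f_t(v)):v\in F^k\}.$$
These $\nu$ vectors are distinct and have first coordinate $1$, so they are nonzero and pairwise non-proportional. The values of a nonzero linear functional on them are the values of a nonzero member of $C$. Hence fewer than $m$ of those values are zero. ∎

## 4. Proof of Theorem 1

For each $k\ge1$, take $\nu$, $t$ and $D$ from Lemma 3, and let $A$ be the ring of Section 2. The vertex set of our complex is the additive group of $A$, which is $\mathbb F_2^n$ with $n=h\dim_FA$. Put
$$B=\{\alpha a:\alpha\in F^\times,\ a\in D\},\qquad\text{so that}\quad|B|=(q-1)\nu.$$

**Generators.** Let
$$S=\{pE(x):p\in F^\times,\ x\in F^t\}\subseteq A.$$
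The parts of $pE(x)$ in degrees $0$ and $1$ are $p$ and $p\sum_ix_iy_i$, and these determine $p$ and $x$. So $S$ consists of $(q-1)q^t$ distinct nonzero elements.

By (1), $S$ is closed under multiplication, so its additive span is a subring of $A$. This subring contains $F$ and every $1+y_i$, so it equals $A$. Thus $\operatorname{Cay}(A,S)$ is connected.

**Triangles.** Define a graph $L$ on $S$ by
$$pE(x)\sim rE(x')\iff p\ne r\ \text{ and }\ x+x'\in B.$$
It is regular of degree $\Delta=(q-2)(q-1)\nu$. We claim:

$$\text{If $s\sim s'$, then $s+s'$ lies in $S$ and is adjacent to both $s$ and $s'$.}\tag{3}$$

To see this, write $s=pE(x)$ and $s'=rE(x+b)$ with $b\in B$, and put $\beta=r/(p+r)$. By (1) and (2),
$$s+s'=E(x)\big(p+r+rE_1(b)\big)=(p+r)E(x)\big(1+E_1(\beta b)\big)=(p+r)E(x+\beta b).$$
We have $p+r\notin\{0,p,r\}$. Also $\beta\notin\{0,1\}$, so both $\beta b$ and $(1+\beta)b$ lie in $B$. This proves (3).

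Let $X$ be the simplicial complex generated by the set of triangles
$$\{g,\ g+s,\ g+s'\}\qquad(g\in A,\ s\sim s'),$$
with uniform weights. It is simple, pure, unweighted and translation invariant by definition.

By (3), from any corner of a triangle, the offsets to the other two corners are adjacent elements of $S$. Conversely, every adjacent pair gives a triangle at every vertex. Hence the link of each vertex $g$ is exactly the translate $g+L$. In particular, the one-skeleton is $\operatorname{Cay}(A,S)$, and every edge lies in exactly $\Delta$ triangles.

**Expansion.** The random walk on $L$ is the tensor product of the walks on the complete graph on $F^\times$ and on $\operatorname{Cay}(F^t,B)$. The first has eigenvalue $1$ once, and all its other eigenvalues equal $-1/(q-2)$.

For the second, fix a nontrivial character $\psi$ of $(F,+)$. The characters $x\mapsto\psi(c(x))$, where $c$ ranges over the linear functionals on $F^t$, form an eigenbasis. The sum $\sum_{\alpha\in F^\times}\psi(\alpha u)$ equals $q-1$ if $u=0$, and $-1$ otherwise. So if $c$ vanishes on a fraction $\zeta$ of $D$, its eigenvalue is
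$$\frac1{|B|}\sum_{b\in B}\psi(c(b))=\zeta-\frac{1-\zeta}{q-1}.$$
For $c\ne0$, Lemma 3 places this number in $[-1/(q-1),\,8/q]$.

Therefore, apart from a single eigenvalue $1$, all eigenvalues of the walk on $L$ have absolute value at most $8/q\le\lambda<1$. In particular, $L$ is connected.

**Size.** Lemma 2 gives $t\le16K\log_2n$. Since $t\ge q^k/K$, we have $n\to\infty$ as $k\to\infty$. Moreover,
$$|S|<q\cdot2^{ht}\le q\,n^{16Kh}=q\,n^{2qh^2},\qquad \Delta<q^2Kt\le16q^2K^2\log_2n.$$

**Explicitness.** Since $t\le\nu\le Kt=O_\lambda(\log n)$, the search in Lemma 3 takes time $n^{O_\lambda(1)}$. The ring $R$ has dimension $2^t=n^{O_\lambda(1)}$. The ideal defining $A$ is spanned by the at most $\nu t2^t$ products of a relation and a monomial. Gaussian elimination therefore yields $n$, binary coordinates on $A$, and the list $S$ in polynomial time.

Translation orbits of triangles correspond bijectively to their sets of edge differences $\{s,s',s+s'\}$, where $s\sim s'$. We list these sets and output one triangle $\{0,s,s'\}$ for each. There are $2^n|S|\Delta/6$ triangles in all, so each has weight $6/(2^n|S|\Delta)$. This completes the proof of Theorem 1. ∎

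## Appendix. Weighted complexes in higher dimensions

Mao's second theorem [Mao26, Theorem 1.2] is independent of the first. It is deduced there from the spectral analysis of Golowich's product complex [Gol21], which refines [LMY20]. For completeness, we verify it directly on a variant of that complex. The factorial weights on faces with two positions are Golowich's.

**Theorem 4.** *For every fixed $d\ge2$ there is an explicit infinite family of simple, pure, translation-invariant, weighted $d$-dimensional Cayley complexes over $\mathbb F_2^n$, with positive weights on all top faces and Cayley degree $\Theta_d(n)$. The one-skeleton and all positive-dimensional links are connected. The walk on each codimension-two link has all nontrivial eigenvalues in $[-1/d,1/d]$.*

*Proof.* Fix $\ell=2^a\ge2d$, and let $k\ge2$ and $n=k+a$. A vertex $(v,b)\in\mathbb F_2^k\times\mathbb F_2^a$ has *position* $v$ and *label* $b$. A top face is a set of $d+1$ vertices with distinct labels whose positions lie in one edge of the $k$-cube. Before normalization, its weight is

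- $(i-1)!\,(j-1)!$ if it has two positions, occurring $i$ and $j$ times;
- $k(d-1)\,(d-1)!$ if it has only one position.

The complex is translation invariant, and its $O_d(k)$ orbits of top faces can be listed directly, with their weights. The generator set is $\{0,e_1,\dots,e_k\}\times(\mathbb F_2^a\setminus\{0\})$, where the $e_i$ are the standard basis vectors. This set spans $\mathbb F_2^n$ and has size $\Theta_d(n)$.

Let $\sigma$ be a face with $1\le|\sigma|\le d-1$, and let $u$ be one of its positions. At least three labels are unused by $\sigma$. So any two vertices in its link have a common neighbor with position $u$, and the link is connected.

Now let $|\sigma|=d-1$. The weight of a link edge depends only on the positions of its endpoints. So the link walk is the tensor product of a walk $P$ on positions and the walk on the complete graph of unused labels. The nontrivial eigenvalues of the latter equal $-1/(\ell-d)\in[-1/d,0]$. It remains to bound those of $P$.

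*Case 1: $\sigma$ has two positions $u,v$, occurring $i,j$ times.* Here $i+j=d-1$. The weights of the pairs $uu$, $uv$, $vv$ are proportional to $i(i+1)$, $ij$, $j(j+1)$. Thus $P(u,u)=(i+1)/d$ and $P(v,v)=(j+1)/d$. The trace is $1+1/d$, so the eigenvalues are $1$ and $1/d$.

*Case 2: $\sigma$ has the single position $u$.* Then $P$ is a walk on a star with loops, with center $u$ and $k$ leaves. For a leaf $v$, the weights of $uu$, $uv$, $vv$ are $k(d-1)\,(d-1)!$, $(d-1)!$, $(d-2)!$. Thus $P(u,u)=1-1/d$ and $P(v,v)=1/d$. The functions that vanish at $u$ and sum to zero give the eigenvalue $1/d$ with multiplicity $k-1$. The trace is $1+(k-1)/d$, so the remaining two eigenvalues are $1$ and $0$. ∎
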